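\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\I{\mathcal{I}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}

\title{Iterated function systems with super-exponentially close cylinders: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An iterated function system can have cylinders that are super-exponentially close at every small scale and still be free of exact overlaps. Baker gave a general criterion for a parameterised family to contain such a system, and proved it by an inductive construction in which two subfamilies take turns to control the distance between cylinders. In this paper we give a short proof of his theorem which dispenses with this construction. We write down a closed set of parameters on which the required closeness is automatic, and show that a generic point of this set, in the sense of Baire, has no exact overlaps. We finish with two examples.
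\end{abstract}

\section{Introduction}
By an iterated function system, or IFS, we mean a finite family $\Phi=\{\phi_i\}_{i\in\I}$ of contracting similarities of $\R^d$. Hutchinson \cite{Hut} showed that exactly one non-empty compact set $X$, the self-similar set of $\Phi$, satisfies $X=\bigcup_{i\in\I}\phi_i(X)$. If $r_i$ is the ratio of $\phi_i$ and $\dim_S\Phi$ is the solution $s$ of $\sum_{i\in\I}r_i^s=1$, then
\begin{equation}
\label{upper}
\dim_H X\leq\min\{\dim_S\Phi,d\}.
\end{equation}
For a word $\a=(a_1,\ldots,a_n)$ write $\phi_{\a}=\phi_{a_1}\circ\cdots\circ\phi_{a_n}$. An exact overlap is an identity $\phi_{\a}=\phi_{\b}$ with $\a\neq\b$. The exact overlaps conjecture asserts that, on the line, \eqref{upper} can be strict only if there is an exact overlap. Important cases were settled by Hochman \cite{Hoc}, Varj\'u \cite{Var} and Rapaport \cite{Rap}, and proofs of the full conjecture have recently appeared in preprints of OpenAI \cite{OAI} and of Kittle and Kogler \cite{KK}.

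Let $\Delta_n(\Phi)$ be the least distance between two maps $\phi_{\a}$ and $\phi_{\b}$ given by distinct words of length $n$; the precise definition is in Section \ref{prelim}. The following theorem, which we quote only as motivation, links this quantity to dimension. Shmerkin \cite{Shm} proved a counterpart for the $L^q$ dimensions of self-similar measures.

\begin{thm}[Hochman \cite{Hoc}]
If $\Phi$ acts on $\R$ and \eqref{upper} is strict, then $\frac1n\log\Delta_n(\Phi)\to-\infty$.
\end{thm}

Hochman asked in \cite{HocICM} whether such super-exponential decay forces an exact overlap. Baker \cite{Bak1} and, independently, B\'ar\'any and K\"aenm\"aki \cite{BK} showed that no rate of decay does so. Baker used continued fractions, as did Chen \cite{Chen} in giving further examples, while B\'ar\'any and K\"aenm\"aki used transversality. In \cite{Bak2} Baker then proved a general existence theorem for parameterised families that contain two independent subfamilies. His proof builds five sequences of parameters, overlap lengths and radii by a simultaneous induction. They are arranged so that the two subfamilies make $\Delta_n$ small on alternate blocks of integers, while longer and longer exact overlaps are excluded.

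In this paper we give a simpler proof of that theorem. We separate the two requirements, so that no blocks, overlap lengths or radii have to be tracked. The bound on $\Delta_n$ is imposed for all large $n$ at once, in the definition of a closed set $K$. Exact overlaps are then removed by Baire's theorem in $K$. The same argument gives the two refinements noted in \cite[Remarks 2.4 and 2.5]{Bak2}, and shows that there are uncountably many suitable parameters.

The theorem, and the idea of perturbing the two subfamilies one after the other, are Baker's. The underlying device of moving along one set of exact coincidences until one meets another goes back to Khintchine's construction of singular linear forms \cite{Khi}. Abstract versions of that construction, under hypotheses different from Baker's, were given by Kleinbock, Moshchevitin and Weiss \cite{KMW} and by the same authors with Warren \cite{KMWW}. We use none of these results. Our contribution is the choice of the set $K$, which turns the construction into a category argument.

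\section{Preliminaries and the main result}
\label{prelim}

A contracting similarity has a unique expression $\phi(x)=rOx+t$ with $r\in(0,1)$, $O$ orthogonal and $t\in\R^d$. As in \cite{Bak2}, we use Hochman's distance
$$d(\phi,\phi'):=|t-t'|+|\log r-\log r'|+\|O-O'\|,$$
where $\|\cdot\|$ is the operator norm, and put
$$\Delta_n(\Phi):=\min\{d(\phi_{\a},\phi_{\b}):\a,\b\in\I^n,\ \a\neq\b\}.$$

Let $U\subseteq\R^{k_1}$ and $V\subseteq\R^{k_2}$ be open, and let $\I=\I_1\cup\I_2\cup\I_3$ be a fixed finite set. We consider a family
$$\Phi_{u,v}=\{\phi_{i,u,v}\}_{i\in\I},\qquad (u,v)\in U\times V,$$
of IFSs on $\R^d$ whose ratios, orthogonal parts and translations are continuous in $(u,v)$. The maps indexed by $\I_1$ depend only on $u$ and form a subsystem $\Phi_u$. Those indexed by $\I_2$ depend only on $v$ and form a subsystem $\Phi_v$. The set $\I_3$, which may be empty, indexes the remaining maps. We allow $\I_1$ and $\I_2$ to intersect, so that a map shared by the two subfamilies can be listed once.

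The parameters with an exact overlap of length $n$ form the sets
\begin{align*}
H_1(n)&:=\{u\in U:\phi_{\a,u}=\phi_{\b,u}\text{ for two distinct }\a,\b\in\I_1^n\},\\
H_2(n)&:=\{v\in V:\phi_{\a,v}=\phi_{\b,v}\text{ for two distinct }\a,\b\in\I_2^n\},\\
H_3(n)&:=\{(u,v)\in U\times V:\phi_{\a,u,v}=\phi_{\b,u,v}\text{ for two distinct }\a,\b\in\I^n\}.
\end{align*}
We abbreviate $H_j:=\bigcup_{n\geq1}H_j(n)$ and $\Delta_n(u,v):=\Delta_n(\Phi_{u,v})$. The sets $H_j(n)$ increase with $n$ (see Lemma \ref{facts}), so $H_j\setminus H_j(L)$ is the set written $\bigcup_{n>L}H_j^*(n)$ in \cite{Bak2}. In this notation Baker's theorem reads as follows.

\begin{thm}[{Baker \cite[Theorem 2.1]{Bak2}}]
\label{main}
Assume that the family $\{\Phi_{u,v}\}$ has the following two properties.
\begin{enumerate}
\item $H_1$ and $H_2$ are non-empty.
\item Let $u\in H_1(n_0)$, $v\in H_2(m_0)$ and $\epsilon>0$, and put $L=\max\{n_0,m_0\}$. Then some $u_1\in H_1\setminus H_1(L)$ satisfies:
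\begin{itemize}
\item[(a)] $\|u-u_1\|_\infty<\epsilon$;
\item[(b)] for every $\epsilon'>0$ there is $v_1\in H_2\setminus H_2(L)$ with $\|v-v_1\|_\infty<\epsilon'$ and $(u_1,v_1)\notin H_3(L)$.
\end{itemize}
\end{enumerate}
Let $(\omega_n)_{n\geq1}$ be any sequence of positive numbers. Then there is $(u^*,v^*)\in U\times V$ for which $\Phi_{u^*,v^*}$ has no exact overlaps and $\Delta_n(\Phi_{u^*,v^*})\leq\omega_n$ for all large $n$.
\end{thm}

The next corollary, which abstracts the reasoning in \cite[Example 3.2]{Bak2}, is convenient in applications. We deduce it in Section \ref{examples}.

\begin{cor}
\label{poly}
Let $U,V\subseteq\R$. Suppose that $H_1$ and $H_2$ are non-empty and have no isolated points, and that each $H_3(n)$ lies in the zero set of a non-zero polynomial. Then the hypotheses, and hence the conclusion, of Theorem \ref{main} hold.
\end{cor}

\subsection{Proof of Theorem \ref{main}}

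We need three consequences of the definitions.

\begin{lemma}
\label{facts}
\begin{enumerate}
\item Each $\Delta_n$ is continuous on $U\times V$, and its zero set is $H_3(n)$.
\item The sets $H_j(n)$ increase with $n$. If $u\in H_1(m)$ or $v\in H_2(m)$, then $\Delta_n(u,v)=0$ for all $n\geq m$.
\item If $(u,v)\notin H_3$, then $\Phi_{u,v}$ has no exact overlaps.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Delta_n$ is a minimum of finitely many continuous functions, and $d$ is a metric. This gives the first claim. The second holds because an exact overlap persists when the same letter is appended to both words, and because $\I_1,\I_2\subseteq\I$. For the third, suppose that $\phi_{\a}=\phi_{\b}$ with $\a\neq\b$. The two maps have the same ratio, so neither word is a prefix of the other. Hence $\a\b$ and $\b\a$ are distinct words of equal length, and $\phi_{\a\b}=\phi_{\b\a}$.
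\end{proof}

We also use Baire's theorem: in a locally compact metric space, the intersection of a sequence of dense open sets $G_1,G_2,\ldots$ is dense.\footnote{Given a non-empty open set $W_0$, choose non-empty open sets $W_L$ whose closures are compact and lie in $W_{L-1}\cap G_L$. These closures have a common point.}

The idea of the proof is this. The inequalities $\Delta_n<\omega_n$ are infinite in number, so they need not survive a small perturbation. But if we hold one coordinate fixed at a point of $H_1$ or $H_2$, then all but finitely many of them read $0<\omega_n$, and the other coordinate is free to move a little. Property 2 says that two such moves take us out of $H_3(L)$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $N$ with $H_1(N)\neq\emptyset$. Let
$$S:=\{(u,v)\in H_1\times H_2:\Delta_n(u,v)<\omega_n\text{ for all }n\geq N\},$$
and let $K$ be the closure of $S$ in $U\times V$. Then $K$ is locally compact. By Lemma \ref{facts}, it contains the non-empty set $H_1(N)\times H_2$, and $\Delta_n\leq\omega_n$ on $K$ for all $n\geq N$. So we only need a point of $K\setminus H_3$. Each $K\setminus H_3(L)$ is open in $K$, so by Baire's theorem it suffices to show that $S\setminus H_3(L)$ is dense in $S$ for every $L$.

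Let $(u,v)\in S$, and choose $M\geq L$ with $u\in H_1(M)$ and $v\in H_2(M)$. We apply property 2 with $n_0=m_0=M$. Since $v\in H_2$, all but finitely many of the continuous functions $\Delta_n$ vanish identically on $U\times\{v\}$. Hence, if $\epsilon$ is small enough, the point $u_1$ given by property 2 satisfies $(u_1,v)\in S$. Since $u_1\in H_1$, all but finitely many $\Delta_n$ vanish identically on $\{u_1\}\times V$. Hence, if $\epsilon'<\epsilon$ is small enough, the point $v_1$ given by 2(b) satisfies $(u_1,v_1)\in S$. Thus $(u_1,v_1)$ lies in $S\setminus H_3(M)\subseteq S\setminus H_3(L)$ and is within $\epsilon$ of $(u,v)$, as required.
\end{proof}

\begin{remark}
\label{more}
The proof gives $\Delta_n(u^*,v^*)\leq\omega_n$ for all $n\geq N$, where $N$ is any integer with $H_1(N)\neq\emptyset$. Moreover $(u^*,v^*)$ may be any point of $K\setminus H_3$, which is a dense $G_\delta$ subset of $K\supseteq H_1(N)\times H_2$. Letting $N$ vary, we see that the parameters satisfying the conclusion of Theorem \ref{main} are dense in $U\times V$ whenever $H_1$ and $H_2$ are dense in $U$ and $V$. This recovers \cite[Remarks 2.4 and 2.5]{Bak2}.

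These parameters are always uncountable in number. Indeed, $S$ and $K\setminus H_3$ are disjoint dense subsets of $K$, so $K$ has no isolated points. Baire's theorem therefore lets us avoid any given countable set as well as $H_3$.
\end{remark}

\begin{remark}
Baire's theorem could not have been applied in $U\times V$ itself. Suppose that every $H_3(n)$ is nowhere dense, as in the examples below. Choose points $p_1,p_2,\ldots$ outside $H_3$ which are dense in $U\times V$, and take $0<\omega_n<\min_{j\leq n}\Delta_n(p_j)$. For each $N$, the closed set $\{\Delta_n\leq\omega_n\text{ for all }n\geq N\}$ contains no $p_j$. So for this rate the parameters we seek form a meagre subset of $U\times V$.
\end{remark}

\section{Examples}
\label{examples}

We now prove Corollary \ref{poly} and illustrate it with two families from the literature.

\begin{proof}[Proof of Corollary \ref{poly}]
Only property 2 needs checking. Let $u,v,\epsilon$ and $L$ be as in that property, and let $P$ be a non-zero polynomial vanishing on $H_3(L)$. There are only finitely many $u_1$ for which $P(u_1,\cdot)$ is the zero polynomial. As $u$ is not isolated in $H_1$, we can choose $u_1\in H_1$ within $\epsilon$ of $u$ and not among them. Then $P(u_1,\cdot)$ has finitely many zeros, so there are points $v_1\in H_2$ arbitrarily close to $v$ with $P(u_1,v_1)\neq0$. For these points $(u_1,v_1)\notin H_3(L)$. By Lemma \ref{facts}, this also forces $u_1\notin H_1(L)$ and $v_1\notin H_2(L)$.
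\end{proof}

\begin{example}
Suppose that $\lambda\in(0,1)$ is not a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. This holds if $\lambda\leq1/2$ or if $\lambda$ is transcendental. Let $U=V=\R$ and
$$\Phi_{u,v}=\{\lambda x,\ \lambda(x+1),\ \lambda(x+u),\ \lambda(x+v)\}.$$
Label the maps $0,1,2,3$ in this order, and take $\I_1=\{0,1,2\}$ and $\I_2=\{0,1,3\}$. For distinct $\a,\b\in\I^n$, the difference $\phi_{\a}-\phi_{\b}$ is the constant
$$c_1+c_2u+c_3v,\qquad\text{where}\quad c_j=\sum_{k=1}^n(\mathbf{1}_{a_k=j}-\mathbf{1}_{b_k=j})\lambda^k.$$
By our assumption on $\lambda$, the $c_j$ are not all zero. So $H_3(n)$ is a finite union of lines.

Clearly $0\in H_1(1)$. Suppose that $\a,\b\in\I_1^n$ give an exact overlap at $u$. Then $c_3=0$ and $c_1+c_2u=0$, whence $c_2\neq0$. For each $m\geq1$, the words $\a0^{m-1}1$ and $\b0^m$ give an exact overlap at $u-\lambda^{n+m}/c_2$. Therefore $H_1=H_2$ has no isolated points. By Corollary \ref{poly} and Remark \ref{more}, there are uncountably many $(u,v)$ such that $\Phi_{u,v}$ has no exact overlaps and $\Delta_n(\Phi_{u,v})\leq\omega_n$ for every $n\geq1$. For algebraic $\lambda\leq1/2$, the existence of such a pair is the main theorem of \cite{Chen}.
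\end{example}

\begin{example}
The following family, whose maps have different ratios, is \cite[Example 3.2]{Bak2}. Let $U=V=(1/2,1)$ and
$$\Phi_{u,v}=\{u(x+1),\ u(x+2),\ v(x+1),\ v(x+2)\},$$
with $\Phi_u$ consisting of the first two maps and $\Phi_v$ of the last two. If the $k$th letter of $\a\in\I^n$ stands for the map $r_k(x+e_k)$, then $\phi_{\a}(0)=\sum_{k=1}^ne_kr_1\cdots r_k$. As a polynomial in $(u,v)$, this has one term of each degree $1,\ldots,n$, and these terms determine $\a$. So the product of $\phi_{\a}(0)-\phi_{\b}(0)$ over distinct $\a,\b\in\I^n$ is a non-zero polynomial vanishing on $H_3(n)$.

The set $H_1=H_2$ consists of the roots in $(1/2,1)$ of non-zero polynomials with coefficients in $\{-1,0,1\}$. We recall why it is dense. Given $1/2<u<u'<1$, the greedy algorithm gives $1=\sum_{k\geq1}\kappa_ku^k$ with $\kappa_k\in\{0,1\}$. For large $n$, the polynomial $1-\sum_{k=1}^n\kappa_kx^k$ is non-negative at $u$ and negative at $u'$, so it has a root in $[u,u')$. Corollary \ref{poly} therefore applies to this family.
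\end{example}

\end{document}
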